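\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence of the High Temperature Expansion\\ for Quantum Dipolar Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum spins coupled by finite range forces and by the full dipole-dipole interaction, which is not summable. In zero field we prove that the partition function has no zeros in a disc of complex inverse temperatures \emph{independent of the size and shape of the sample}. The free energy is analytic there, and correlations decay as $|x-y|^{-3+\eta}$. The same holds in a magnetic field when the internal field is prescribed, and for all smooth kernels of degree $-d$ and zero angular mean in dimension $d\ge2$. The proof reduces the problem to a hierarchical model by combining random dyadic grids with the logarithmic convexity of domains of convergence.
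\end{abstract}

\section{Introduction}

The expansion of the free energy of a dipolar crystal in powers of the inverse temperature goes back to the 1930s \cite{VV}. Griffiths \cite{Gr} proved that in zero field the free energy has a thermodynamic limit independent of the shape of the sample (see also \cite{BGW}). To our knowledge it has remained open whether for quantum spins the expansion converges, or even whether this limit is analytic at high temperature. This paper answers both questions positively.

The obstacle is that $|x|^{-3}$ is not summable in three dimensions, whereas the cluster expansions for quantum lattice systems \cite{Pa,NF} require absolute summability. For couplings bounded by $|x|^{-\alpha}$, clustering was proved in \cite{KKS} and analyticity in \cite{SSA,PZC}, always for $\alpha>d$. At $\alpha=d$ a bound on the modulus does not even make the energy extensive, so the angular cancellations of the kernel have to be used. This was achieved for the \emph{classical} dipole gas by the renormalization group \cite{GK,BY,Di}. For classical Ising spins, convergence of the free energy under a spectral condition is studied in \cite{MR}. Quantum spins bring two further difficulties. The field which mediates the interaction is a white noise in imaginary time. Moreover the weight of a site is not even in that field, even in a time reversal invariant model, because $\tr S^1S^2S^3\neq0$.

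Our main step is an \emph{exact reduction to a hierarchical model}. We split the interaction into localized rank one modes and give each mode its own complex coupling. Given a dyadic grid, we let this coupling range over a small disc if the mode straddles the boundary of a large box. On the resulting polydisc the model is hierarchical. For a random grid the logarithm of each radius has bounded expectation. Since the domain of convergence of a power series is logarithmically convex, we get convergence on a polydisc of constant radius, which contains the original model. No polymer expansion is needed.

Logarithmic convexity is classical \cite[Section 2.4]{Ho}. Random dyadic grids come from the theory of singular integrals \cite{NTV,Hy}, where one averages operators rather than logarithms of radii. Our analysis of the hierarchical model uses the familiar distinction between small and large fields \cite{GK}, and imaginary time is controlled by an estimate of Young's type \cite{Yo}.

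\section{Dipolar Magnets}

Fix $d\ge2$ and $q\ge1$. Let $\Lambda\subset\R^d$ be any finite set whose points are at mutual distance at least $1$ in the supremum norm. Each site $x$ carries a finite dimensional Hilbert space, with operators $S_x=(S_x^1,\dots,S_x^q)$ and $v_x$, each of norm at most $1$. The trace $\tr$ is normalized by $\tr 1=1$. The Hamiltonian is
\begin{equation}
H=\sum_x v_x+\frac12\sum_{x\ne y}S_x\cdot J_{xy}S_y,\qquad
J_{xy}=\frac{1}{|x-y|^d}\,\Omega\Big(\frac{x-y}{|x-y|}\Big)+J^{\rm sr}_{xy},
\end{equation}
with $J_{yx}=J_{xy}^{\mathsf T}$ and $J_{xx}:=0$. Here $\Omega$ is a smooth function on the unit sphere, with values in $q\times q$ matrices and with \emph{zero mean}. The short range part satisfies $\|J^{\rm sr}_{xy}\|\le1$ and vanishes for $|x-y|>R$. Magnetic dipoles correspond to $d=q=3$ and $\Omega(e)=1-3ee^{\mathsf T}$. After a choice of units this covers arbitrary spins, $g$-tensors, crystal fields and exchange couplings, in crystalline, diluted or amorphous samples.

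If the spins are polarized, the field which they create depends on the shape of the sample and need not be bounded uniformly in $\Lambda$. As is customary in linked cluster expansions \cite{HC}, we subtract it. For $m\in(\C^q)^\Lambda$ put
\begin{equation}
H_m=\sum_xv_x+\frac12\sum_{x\ne y}(S_x-m_x)\cdot J_{xy}(S_y-m_y),
\end{equation}
and let $Z=\tr e^{-\beta H_m}$ and $\langle A\rangle=Z^{-1}\tr Ae^{-\beta H_m}$. We impose
\begin{equation}\label{self}
m_x=\langle S_x\rangle\qquad(x\in\Lambda).
\end{equation}
A Zeeman term in $v_x$ is then the \emph{internal} field, that is the applied field plus the mean field of the other spins. We say that the model is \emph{in zero field} if $J$ is real, $S_x$ and $v_x$ are Hermitian, and at each site some antiunitary operator reverses $S_x$ and preserves $v_x$.

\begin{theorem}\label{main}
For every $0<\eta<1$ there are $\beta_0>0$ and $C$, depending only on $d,q,\Omega,R,\eta$, with the following properties.
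\begin{enumerate}
\item[(i)] There is a unique holomorphic function $m(\beta)$ on $|\beta|<\beta_0$ for which $Z\ne0$ and \eqref{self} holds. On this disc $|m_x|\le C$ and
\begin{equation}\label{bounds}
|\log Z|\le C|\Lambda|,\qquad
\big|\langle S_x^aS_y^b\rangle-m_x^am_y^b\big|\le \frac{C}{|x-y|^{d-\eta}}\quad(x\neq y).
\end{equation}
\item[(ii)] In zero field $m=0$. Thus $\tr e^{-\beta H}\ne0$ for $|\beta|<\beta_0$, and \eqref{bounds} holds for $H$ itself.
\item[(iii)] Suppose that the sites belong to a lattice and all carry the same $S$ and $v$, and that $J^{\rm sr}$ is translation invariant. Then $|\Lambda|^{-1}\log Z$ converges along every van Hove sequence. The limit does not depend on the sequence and is holomorphic in $(\beta,v)$ for $|\beta|<\beta_0$, $\|v\|<1$.
\end{enumerate}
\end{theorem}

We make no attempt to optimize $\beta_0$, and we make no claim about zeros at fixed nonzero \emph{applied} field. In zero field, with bounded local dimension and $|\beta|\le\beta_0/2$, truncating the Taylor series as in \cite{Ba,SSA} computes $\log Z$ within $\delta$ in deterministic time $|\Lambda|^{O(\log(|\Lambda|/\delta))}$.

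\section{Proof of Theorem \ref{main}}

Throughout, $C$ denotes a constant which depends only on $d,q,\Omega,R,\eta$ and may change from line to line. We begin by splitting the interaction into modes. For a Lipschitz function $a:\R^d\to\C^q$ let
\[
|a|_j=2^{jd/2}\big(\sup|a|+2^j\operatorname{Lip}a\big).
\]
We call \emph{cubes} the sets $D_{j,n}=2^j\big(n+(-4,4)^d\big)$ with $j\ge0$, $n\in\mathbb Z^d$.

\begin{lemma}\label{modes}
There is a finite family of numbers $c^0_\alpha$ and Lipschitz functions $a^0_\alpha$ such that
\[
J_{xy}=\sum_\alpha c^0_\alpha\,a^0_\alpha(x)\,a^0_\alpha(y)^{\mathsf T}\qquad(x,y\in\Lambda).
\]
Each $\alpha$ is attached to a cube $D(\alpha)$, and $a^0_\alpha$ vanishes outside it and has zero integral. The modes attached to $D_{j,n}$ satisfy $\sum|c^0_\alpha|\le C$ and $\sum|a^0_\alpha|_j^2\le1$.
\end{lemma}

\begin{proof}
Having zero mean, $\Omega$ is the spherical Laplacian of a smooth function $g$. Then $G(x)=|x|^{2-d}g(x/|x|)$ satisfies $\Delta G=|x|^{-d}\Omega(x/|x|)$ for $x\ne0$. Choose a smooth $\psi$ supported in $\frac14<|x|<1$ with $\sum_{j\ge0}\psi(2^{-j}x)=1$ for $|x|\ge\frac12$. Choose a smooth $\chi$ supported in $(-1,1)^d$ whose integer translates sum to $1$. Set
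\[
G_0(x,y)=G(x-y)\psi(x-y)\chi(x),\qquad J_0=-\sum_\mu\partial_{x_\mu}\partial_{y_\mu}G_0 .
\]
By homogeneity, the long range part of $J_{xy}$ equals
\[
\sum_{j,n}2^{-jd}J_0(2^{-j}x-n,2^{-j}y-n)
\]
on $\Lambda\times\Lambda$, diagonal included. Only finitely many $(j,n)$ contribute.

The smooth function $G_0$ is supported in $(-2,2)^{2d}$. Expand it in a Fourier series on $(-4,4)^{2d}$, multiply by smooth cutoffs in $x$ and in $y$, and differentiate. This writes the term $(j,n)$ as a series of terms $\sigma\,a(x)b(y)^{\mathsf T}$, where $a,b$ are supported in $D_{j,n}$, have zero integral and satisfy $|a|_j=|b|_j=1$. The Fourier coefficients decay rapidly, so $\sum|\sigma|^{1/2}\le C$ for each cube.

Let $\phi$ be a Lipschitz function supported in the ball of radius $\frac12$, with $\phi(0)=1$ and zero integral. Its translates to the sites express each entry of $J^{\rm sr}$ as one term of the same kind. We attach these terms to cubes of a fixed scale $2^j\ge R$, boundedly many to each. Next we truncate the Fourier series. The error is a matrix on $\Lambda$ with arbitrarily small entries, which we also express through translates of $\phi$ and attach to one large cube. The bound $\sum|\sigma|^{1/2}\le C$ is preserved.

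Finally, $J$ is symmetric, so $a(x)b(y)^{\mathsf T}$ may be replaced by its symmetrization $a_+(x)a_+(y)^{\mathsf T}-a_-(x)a_-(y)^{\mathsf T}$, where $a_\pm=(a\pm b)/2$. Take $a^0=C^{-1}|\sigma|^{1/4}a_\pm$ and $c^0=\pm C^2\sigma|\sigma|^{-1/2}$.
\end{proof}

Next we cut imaginary time into $T$ slices. A \emph{source} is a family $h=(h_{x,\tau})$ in $\C^q$, with $x\in\Lambda$ and $1\le\tau\le T$. For $b\in(\C^q)^\Lambda$ we write $\bar b$ for the source $\bar b_{x,\tau}=b_x/T$; the bar never denotes complex conjugation. Given finitely many functions $a_\alpha$ and complex variables $c=(c_0,(c_\alpha))$, put $\cJ_{xy}=\sum_\alpha c_\alpha a_\alpha(x)a_\alpha(y)^{\mathsf T}$ and define the polynomials
\begin{align}
w_x(h)&=\tr\prod_{\tau=1}^T\Big(1+\frac{c_0v_x}{T}+h_{x,\tau}\cdot S_x\Big),\\
\cZ(h)&=\exp\Big(\frac1{2T}\sum_{\tau,x,y}\partial_{x,\tau}\cdot\cJ_{xy}\partial_{y,\tau}\Big)\prod_xw_x(h),
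\end{align}
where $\partial_{x,\tau}=\partial/\partial h_{x,\tau}$. By the implicit function theorem, the equation
\begin{equation}\label{selfT}
m_x=(\partial_{x,1}\log\cZ)(-\overline{\cJ m})
\end{equation}
determines a unique holomorphic germ $m(c)$ at $c=0$. It gives two more germs,
\[
\varphi(c)=\log\cZ(-\overline{\cJ m}),\qquad
\Gamma^{ab}_{xy}(c)=(\partial^a_{x,1}\partial^b_{y,1}\log\cZ)(-\overline{\cJ m})\quad(x\ne y).
\]

A \emph{grid} consists of a half-open cube containing $\Lambda$, of side a power of $2$, together with its dyadic subcubes of side at least $1$. We call its elements \emph{boxes}, and say that a box of side $2^k$ has level $k$. A family $(a_\alpha)$ is \emph{hierarchical} if each $\alpha$ is attached to one box $B$ of level $k\ge1$, written $\alpha\in B$, in such a way that $a_\alpha$ vanishes outside $B$, has zero integral, and
\begin{equation}\label{hier}
\sum_{\alpha\in B}|a_\alpha|_k^2\le1 .
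\end{equation}
The following result is proved in Section \ref{sech}.

\begin{proposition}\label{prop}
There is $\eps>0$, depending only on $d,q,\eta$, with the following property. Let $(a_\alpha)$ be hierarchical and let $T$ be divisible by $k^6$ for each level $k\ge1$ of the grid. Then $m,\varphi,\Gamma$ extend holomorphically to
\[
\cU=\Big\{c:\ |c_0|<\eps,\ \sum_{\alpha\in B}|c_\alpha|<\eps\ \text{for all }B\Big\},
\]
and satisfy there $|m_x|\le C$ and $|\Gamma^{ab}_{xy}|\le C|x-y|^{-d+\eta}$.
\end{proposition}

We transfer it to the original model with the next lemma.

\begin{lemma}\label{convex}
Let $r^\omega$ be a random vector of positive radii taking finitely many values, and put $\log r_i=\mathbb E\log r^\omega_i$. If a holomorphic germ $f$ at $0$ extends to each polydisc of radii $r^\omega$, it extends to the polydisc of radii $r$. If $|f|\le b$ on each of the former, then $|f|\le b$ on the latter.
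\end{lemma}

\begin{proof}
Write $f=\sum f_\nu t^\nu$. For $0<s<1$, Jensen's inequality gives
\[
\sum|f_\nu|(sr)^\nu\le\mathbb E\sum|f_\nu|(sr^\omega)^\nu<\infty .
\]
In the bounded case, the geometric mean of Cauchy's inequalities for $f^n$ gives $|(f^n)_\nu|\le b^nr^{-\nu}$. Hence $|f(t)|^n\le b^n\prod_i(1-|t_i|/r_i)^{-1}$, and we let $n\to\infty$.
\end{proof}

Take the modes of Lemma \ref{modes} with couplings $t_\alpha c^0_\alpha$, and regard $m,\varphi,\Gamma$ as germs in $(c_0,(t_\alpha))$. Choose $N$ such that $(-2^{N-1},2^{N-1})^d$ contains $\Lambda$ and all the cubes $D(\alpha)$. Let $\omega$ be uniform in this set, and consider the grid generated by $\omega+[-2^N,2^N)^d$.

If $D(\alpha)=D_{j,n}$, we attach $\alpha$ to the smallest box containing $D(\alpha)$, and call its level $j+s_\alpha$. Then $s_\alpha\ge3$. The event $s_\alpha>i$ requires a face of a box of level $j+i$ to meet $D(\alpha)$, so it has probability at most $8d\,2^{-i}$. Therefore
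\begin{equation}\label{Es}
\mathbb E\,s_\alpha\le C .
\end{equation}
Without changing $\cJ$, rescale
\[
a_\alpha=2^{-(d+2)s_\alpha}a^0_\alpha,\qquad c_\alpha=2^{(2d+4)s_\alpha}c^0_\alpha t_\alpha .
\]
A box of level $j+s$ contains at most $2^{ds}$ cubes of scale $j$, and $|a|_{j+s}^2\le2^{(d+2)s}|a|_j^2$. The sum in \eqref{hier} is thus at most $\sum_{s\ge3}4^{-s}$, and the family is hierarchical. The same count shows that $c\in\cU$ on the random polydisc
\[
|c_0|<\eps,\qquad|t_\alpha|<C^{-1}\eps\,2^{-(3d+5)s_\alpha}.
\]
The germs do not depend on $\omega$. By Proposition \ref{prop}, Lemma \ref{convex} and \eqref{Es}, they extend with the same bounds to a polydisc $|c_0|,|t_\alpha|<\beta_0$, where $\beta_0$ is independent of $\Lambda$ and $T$. By analytic continuation, $\cZ(-\overline{\cJ m})=e^\varphi\neq0$ there, and \eqref{selfT} and the formula for $\Gamma$ still hold.

It remains to let $T\to\infty$. Put $c_0=-\beta$ and $t_\alpha=-\beta'$ for all $\alpha$, so that $\cJ=-\beta'J$. We have $\cZ(h)=\tr\prod_\tau X(h_\tau)$, where
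\[
X(b)=e^{\frac1{2T}\partial\cdot\cJ\partial}\bigotimes_x\Big(1-\frac{\beta v_x}T+b_x\cdot S_x\Big).
\]
For fixed $\Lambda$ and bounded $b$,
\[
X(b/T)=1+\frac1T\Big(b\cdot S-\beta\sum_xv_x-\frac{\beta'}2S\cdot JS\Big)+O(T^{-2}).
\]
At the same point, $\partial^a_xX\to S^a_x$ and $\partial^a_x\partial^b_yX\to S^a_xS^b_y$ for $x\ne y$. By Montel's theorem, $m$ converges locally uniformly in $(\beta,\beta')$ along a subsequence of admissible $T$. Then $\cZ(-\overline{\cJ m})$ converges to $e^{\beta'm\cdot Jm/2}Z(\beta,\beta')$, where
\[
Z(\beta,\beta')=\tr\exp\Big(-\beta\sum_xv_x-\frac{\beta'}2(S-m)\cdot J(S-m)\Big).
\]
Since $Z(0,0)=1$, Hurwitz's theorem shows that $Z(\beta,\beta')$ has no zeros. Equation \eqref{selfT} becomes \eqref{self}, and $\Gamma$ becomes the truncated correlation. By \eqref{self},
\[
|\partial_{\beta'}\log Z|=\frac12\Big|\sum_{x\neq y}\sum_{a,b}J^{ab}_{xy}\Gamma^{ab}_{xy}\Big|
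\le C\sum_{x\ne y}|x-y|^{-2d+\eta}\le C|\Lambda| .
\]
Also $|\log Z(\beta,0)|\le C|\Lambda|$. Setting $\beta'=\beta$ proves (i), where uniqueness follows from the implicit function theorem at $\beta=0$.

In zero field, time reversal gives $\tr S_xe^{-\beta H}=0$ for real $\beta$, hence for all $\beta$. So $m=0$ solves \eqref{self} near $\beta=0$, and (ii) follows by analytic continuation. Part (iii) is deduced from (i) in Appendix \ref{limit}.

\section{The hierarchical model}\label{sech}

In this section we prove Proposition \ref{prop}. Constants depend only on $d,q,\eta$, and $\eps$ is chosen after all of them.

For a sequence $g=(g_\tau)$ in a normed space we use the $\frac32$-variation norm
\[
\|g\|_*=\sup\Big(\sum_I\Big|\sum_{\tau\in I}g_\tau\Big|^{3/2}\Big)^{2/3}\le\sum_\tau|g_\tau|,
\]
where the supremum is over partitions of $\{1,\dots,T\}$ into intervals $I$. Sources in a box $B$ of level $k$ are measured by
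\[
\|h\|_B=2^{kd/2}\max_{x\in B\cap\Lambda}\|h_x\|_*,
\]
and derivatives by the associated norms of linear and bilinear forms. The gain which drives the induction is that $\|h\|_{B'}\le2^{-d/2}\|h\|_B$ for each child $B'$ of $B$.

We associate to each box a function $W_B$ and a linear form $\ell_B$, with $W_B(0)=1$ and $\nabla W_B(0)=0$. For boxes without sites $W_B=1$ and $\ell_B=0$. A box of level $0$ contains at most one site $x$, and then we put
\[
\ell_B=\nabla\log w_x(0),\qquad W_B(h)=e^{-\ell_B(h)}w_x(h)/w_x(0).
\]
We have $|w_x(0)-1|\le\frac12$, and $|w_x(h)|\le Ce^{C\|h\|_B^2}$ by Lemma \ref{young}. Cauchy's inequalities give $\|\ell_B\|\le C$, and $|W_B(h)-1|\le C\|h\|_B^2$ on the unit ball. Hence there are constants $\kappa\ge1$ and $\rho_0\le1$ such that, at level $0$,
\begin{equation}\label{site}
\begin{gathered}
|W_B(h)|\le e^{\kappa\|h\|_B^2},\qquad\|\nabla W_B(h)\|\le Ce^{\kappa\|h\|_B^2}\qquad\text{for all }h,\\
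|W_B(h)|\ge\tfrac12\qquad\text{for }\|h\|_B\le\rho_0 .
\end{gathered}
\end{equation}

Now let $B$ have level $k\ge1$. For $\alpha\in B$ let $e_{\alpha,\tau}$ be the source equal to $a_\alpha$ at time $\tau$ and to zero at other times. For a linear form $p$ put
\[
K_Bp=\frac1T\sum_{\alpha\in B,\tau}c_\alpha\,p(e_{\alpha,\tau})\,e_{\alpha,\tau},\qquad
L_B=\frac1{2T}\sum_{\alpha\in B,\tau}c_\alpha\,\partial_{e_{\alpha,\tau}}^2 .
\]
By \eqref{hier}, $\|K_Bp\|_B\le\eps\|p\|$. We apply $e^{L_B}$ only to polynomials times exponentials of linear forms. On these its series converges, and
\begin{equation}\label{shift}
e^{L_B}(e^pG)(h)=e^{p(h)+p(K_Bp)/2}\,(e^{L_B}G)(h+K_Bp).
\end{equation}

We also introduce parameters $|z_\alpha|\le1$, which will be fixed at the end so as to solve \eqref{selfT}. The source $z_B=\sum_{\alpha\in B}c_\alpha z_\alpha\bar a_\alpha$ has $\|z_B\|_B\le\eps$. With $B'$ running over the children of $B$, the recursion is
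\begin{equation}\label{rec}
\begin{gathered}
F_B=\prod_{B'}W_{B'},\qquad U_B=e^{L_B}F_B,\qquad\ell_B=\nabla\log U_B(z_B),\\
\cR_B\Phi(h)=e^{-\ell_B(h)}\,\frac{(e^{L_B}\Phi)(z_B+h)}{U_B(z_B)},\qquad W_B=\cR_BF_B .
\end{gathered}
\end{equation}
That $U_B(z_B)\ne0$ is part of Lemma \ref{induction} below.

We first write $e^{L_B}$ as an integral, with bounds uniform in $T$. If $M$ divides $T$, we cut $\{1,\dots,T\}$ into $M$ equal intervals called \emph{cells}. For complex numbers $\xi=(\xi_{\alpha,\tau})_{\alpha\in B}$ put
\[
A_B\xi=\sum_{\alpha,\tau}\xi_{\alpha,\tau}e_{\alpha,\tau},\qquad
[\xi]_M^2=M\sum_\alpha\sum_{\text{cells }I}\Big(\sum_{\tau\in I}|\xi_{\alpha,\tau}|\Big)^2 .
\]
By \eqref{hier} and the Cauchy--Schwarz inequality, $\|A_B\xi\|_B\le[\xi]_1\le[\xi]_M$.

\begin{lemma}\label{measure}
If $\nu>0$ and $e^2\nu\eps\le\frac12$, there is a complex measure $\mu$ such that
\[
(e^{L_B}G)(h)=G(h)+\int G(h+A_B\xi)\,d\mu(\xi),\qquad
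\int e^{\nu[\xi]_M^2}\,d|\mu|\le e^{15\nu\eps M}-1 .
\]
\end{lemma}

\begin{proof}
The operator factorizes over the pairs $(\alpha,I)$. The term of order $n\ge1$ of one factor is $(c_\alpha/2M)^n/n!$ times the average of $\partial^2_{e_{\alpha,\tau_1}}\cdots\partial^2_{e_{\alpha,\tau_n}}$ over $\tau_1,\dots,\tau_n\in I$. Write each of the $n$ second derivatives as a Cauchy integral in its own variable, on the circle of radius $(\nu nM)^{-1/2}$. This gives a measure of total variation at most $(\nu n|c_\alpha|)^n/n!\le(e\nu|c_\alpha|)^n$, on whose support $\nu[\xi]^2_M\le n$. Including the term $n=0$, the weighted mass of the factor is at most $(1-e^2\nu|c_\alpha|)^{-1}\le e^{15\nu|c_\alpha|}$. Take the product over $(\alpha,I)$ and separate the term in which all orders are zero.
\end{proof}

Large sources will be controlled by weights $Q_B$. At level $0$ we set $Q_B(h)=\kappa\|h\|_B^2$, and at level $k\ge1$
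\begin{equation}\label{weights}
\begin{gathered}
P_B(h)=\sup_\xi\Big\{\sum_{B'}Q_{B'}(h+A_B\xi)-\lambda[\xi]_{k^6}^2\Big\},\\
Q_B(h)=P_B(h)+k^{-2}\|h\|_B^2 .
\end{gathered}
\end{equation}
The next lemma is where the vanishing integrals of the modes are used.

\begin{lemma}\label{stable}
There are constants $\lambda$ and $\kappa_1$ such that at every level $k\geq1$
\[
0\le\sum_{B'}Q_{B'}(h)\le P_B(h)\le Q_B(h)\le\kappa_1\|h\|_B^2 .
\]
Moreover $\sqrt{P_B}$ is a seminorm.
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Choose $\xi_b$ for each box $b\subset B$ of positive level. Put $f_j=\sum_bA_b\xi_b$ and $n_j^2=\sum_b[\xi_b]^2_{j^6}$, both sums being over the boxes of level $j$. Like the $a_\alpha$, the $f_j$ are defined on all of $\R^d$. For such a function let
\[
\|f\|_{(i)}^2=\sum_{b\text{ of level }i}2^{id}\sup_{x\in b}\|f(x)\|_*^2 .
\]
We claim that
\begin{equation}\label{LP}
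\Big\|\sum_{j>i}f_j\Big\|_{(i)}^2\le C\sum_jn_j^2\qquad(i\ge0).
\end{equation}
Write $f_j=f_j'+f_j''$, where $f_j'$ is obtained by averaging in time over each of the $M=j^6$ cells.

The sequence $f_j''(x)$ has zero sum on each cell, so its sum over an interval involves at most two incomplete cells. Let $u_I$ be its $\ell^1$ norm on the cell $I$. For $x$ in a box $b$ of level $j$, H\"older's inequality and \eqref{hier} give
\[
\|f_j''(x)\|_*\le C\Big(\sum_Iu_I^{3/2}\Big)^{2/3}
\le CM^{-1/3}\Big(M\sum_Iu_I^2\Big)^{1/2}\le Cj^{-2}\,2^{-jd/2}[\xi_b]_M .
\]
Thus $\|f_j''\|_{(i)}\le Cj^{-2}n_j$ for $j>i$, which suffices for \eqref{LP}.

We regard $f_j'$ as taking values in the Hilbert space with norm $(T\sum_\tau|g_\tau|^2)^{1/2}\ge\|g\|_*$. On $b$ it has zero integral, is bounded by $2^{-jd/2}[\xi_b]_M$, and has Lipschitz constant at most $2^{-j-jd/2}[\xi_b]_M$. For $j\le l$, subtracting a constant from $f_l'$ on each box of level $j$ gives
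\[
|(f_j',f_l')_{L^2(\R^d)}|\le C2^{j-l}n_jn_l .
\]
Hence $\|\sum_{j>i}f_j'\|^2_{L^2}\le C\sum n_j^2$. On a box of level $i$, the supremum is at most the quadratic mean plus the oscillation. The oscillations contribute at most $C\sum_{j>i}2^{i-j}n_j$ to the norm $\|\cdot\|_{(i)}$. This proves \eqref{LP}.

Put $\sigma_0=\kappa$ and $\sigma_i=i^{-2}$ for $i\ge1$. Iterating \eqref{weights} gives
\[
Q_B(h)=\sup_{(\xi_b)}\Big\{\sum_{i=0}^k\sigma_i\sum_{b\subset B\text{ of level }i}\Big\|h+\sum_{j>i}f_j\Big\|_b^2-\lambda\sum_jn_j^2\Big\}.
\]
At each level $\sum_b\|h\|_b^2\le\|h\|_B^2$. By \eqref{LP} we can therefore take $\kappa_1=2\kappa+4$ and $\lambda=C\kappa_1$. Finally, by induction $P_B$ is convex and satisfies $P_B(th)=|t|^2P_B(h)$ for $t\in\C$. So its square root is a seminorm.
\end{proof}

We now set
\[
\gamma=2^{\eta/12},\qquad\rho_k=\rho_0\gamma^k,\qquad\vartheta=2^{-d/2}\gamma^6=2^{-(d-\eta)/2}<1 .
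\]

\begin{lemma}\label{induction}
For small $\eps$ the recursion \eqref{rec} is well defined. For every box of level $k$, $W_B(h)\ne0$ when $\|h\|_B\le\rho_k$, and $|W_B(h)|\le e^{Q_B(h)}$ for all $h$.
\end{lemma}

\begin{proof}
Level $0$ is \eqref{site}. Let $k\ge1$, assume the statement for the children of $B$, drop the index $B$ and write $\rho=\rho_k$. For later use we estimate $\cR\Phi$ for any function $\Phi$ \emph{of size $n$}. By this we mean that
\[
|\Phi|\le n\exp\sum_{B'}Q_{B'}\ \text{ everywhere},\qquad|\Phi|\le n|F|\ \text{ on }\|h\|\le\gamma^4\rho .
\]
In particular $F$ has size $1$.

\emph{Normalization.} Since $|F(h)|\le e^{\kappa_1\|h\|^2}$, Lemma \ref{measure} with $M=1$ gives $|U-F|\le C\eps$ on the unit ball. As $F(0)=1$ and $\nabla F(0)=0$, it follows that
\begin{equation}\label{norm}
|U(z_B)-1|\le C\eps,\qquad\|\ell_B\|\le C\eps .
\end{equation}

\emph{Small sources.} The function $F$ has no zeros in the ball of radius $2^{d/2}\rho_{k-1}\ge\gamma^5\rho$. There $f=\log F$ satisfies $f(0)=0$ and $\operatorname{Re}f\le C\rho^2$. The Borel--Carath\'eodory and Cauchy inequalities give
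\[
|f|\le C\rho^2,\qquad\|\nabla f\|\le C\rho,\qquad\|\nabla^2f\|\le C\qquad\text{on }\|h\|\le\gamma^4\rho .
\]
For $\|h\|\le\gamma^2\rho$, the contraction principle solves the saddle point equation $h^*=h+K\nabla f(h^*)$ with $\|h^*\|\le\gamma^3\rho$. Put $p=\nabla f(h^*)$ and
\[
G_\Phi(\zeta)=e^{-p(\zeta)}\,\Phi(h^*+\zeta)/F(h^*).
\]
Then $|G_\Phi(\zeta)|\le ne^{C\|\zeta\|^2}$ for all $\zeta$. For $\|\zeta\|\le(\gamma^4-\gamma^3)\rho$ this follows from Taylor's formula for $f$. For larger $\zeta$ we have $\rho\le C\|\zeta\|$, and it follows from the global bound on $\Phi$. By \eqref{shift} and Lemma \ref{measure} with $M=1$,
\begin{align*}
(e^L\Phi)(h)&=F(h^*)\,e^{-p(Kp)/2}\,(e^LG_\Phi)(0)\\
&=F(h^*)\,e^{-p(Kp)/2}\Big(\frac{\Phi(h^*)}{F(h^*)}+O(\eps n)\Big).
\end{align*}
Taking $\Phi=F$ shows that $U$ has no zeros on $\|h\|\le\gamma^2\rho$. Hence $W$ has none on $\|h\|\le\gamma\rho$, and on this ball
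\begin{equation}\label{small}
\Big|\frac{\cR\Phi(h)}{W(h)}\Big|\le\sup_{\|h^*\|\le\gamma^3\rho}\Big|\frac{\Phi(h^*)}{F(h^*)}\Big|+C\eps n .
\end{equation}

\emph{Large sources.} Lemma \ref{measure} with $M=k^6$ and $\nu=\lambda$ gives $|e^L\Phi|\le ne^{P+C\eps k^6}$. Using \eqref{norm} and the triangle inequality for $\sqrt P$, we get for all $h$
\begin{equation}\label{rough}
|\cR\Phi(h)|\le n\exp\big(P(h)+C\eps(k^6+\|h\|)\big).
\end{equation}
Since $\rho_k$ grows geometrically, this implies $\log|W|\le C\rho^2$ on $\|h\|\le\rho$. Let $V$ be the quadratic term of $\log W$, whose constant and linear terms vanish. For some constant $C_1\ge1$,
\begin{equation}\label{cubic}
|\log W(h)-V(h)|\le C_1\|h\|^3/\rho\qquad(\|h\|\le\rho/2).
\end{equation}
Put $r=\rho/(4C_1k^2)$. Because $k^6/\rho_k$ is bounded, for small $\eps$ and all $k$ the bound \eqref{rough} implies
\begin{equation}\label{large}
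|\cR\Phi(h)|\le n\exp\Big(P(h)+\frac{\|h\|^2}{2k^2}\Big)\qquad(\|h\|\ge r).
\end{equation}
In particular $|W|\le e^Q$ for $\|h\|\ge r$.

\emph{Sources of norm at most $r$.} Here the right side of \eqref{cubic} is at most $\|h\|^2/(4k^2)$. On the sphere $\|h\|=r$, \eqref{large} therefore gives
\[
\operatorname{Re}V(h)\le P(h)+\frac{3\|h\|^2}{4k^2}.
\]
By homogeneity this holds for all $h$. Using \eqref{cubic} once more, $\log|W|\le Q$ for $\|h\|\le r$.
\end{proof}

To treat observables, we measure a function $O$ of the sources in a box of level $k$ by
\[
N_B(O)=\max\Big\{\sup_{\|h\|_B\le\rho_k}|O(h)/W_B(h)|,\ \sup_h|O(h)|e^{-Q_B(h)}\Big\}.
\]
Thus $N_B(W_B)=1$.

\begin{lemma}\label{insertion}
There is a constant $k_0$ with the following property. Let $B'$ be a child of a box $B$ of level $k$. Suppose that $O(0)=0$ and $N_{B'}(O)=n$, and let $\Phi$ be the product $F_B$ with $W_{B'}$ replaced by $O$. Then
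\[
|\cR_B\Phi(0)|\le C\eps n/\rho_k,\qquad N_B\big(\cR_B\Phi-\cR_B\Phi(0)W_B\big)\le\theta_kn,
\]
where $\theta_k=2$ for $k<k_0$ and $\theta_k=\vartheta$ for $k\ge k_0$.
\end{lemma}

\begin{proof}
The function $\Phi$ has size $n$. We also have
\[
|\Phi(h)|\le n\rho_k^{-1}\|h\|_B\,e^{\kappa_1\|h\|_B^2},
\]
by the Schwarz lemma for $\Phi/F_B$ if $\|h\|_B\le\rho_k$, and trivially otherwise. Lemma \ref{measure} with $M=1$ gives the first bound.

By the Schwarz lemma for $O/W_{B'}$, the supremum in \eqref{small} is at most $2^{-d/2}\gamma^4n=\gamma^{-2}\vartheta n$. For $\|h\|_B\ge\rho_k$, \eqref{large} gives $|\cR_B\Phi|e^{-Q_B}\le ne^{-\rho_k^2/(2k^2)}$. Choose $k_0$ such that this is at most $\gamma^{-2}\vartheta n$ for $k\ge k_0$, and then take $\eps$ small.
\end{proof}

\begin{lemma}\label{deriv}
Let $u$ be a source supported in a box $B_i$ of level $i$, with $\|u\|_{B_i}\le1$. Let $B_k$ be the box of level $k\ge i$ containing $B_i$. Then
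\[
N_{B_k}(\partial_uW_{B_k})\le C\rho_i\vartheta^{k-i},\qquad\text{and for }k\geq1\qquad|\ell_{B_k}(u)|\le C\eps\vartheta^{k-i}.
\]
\end{lemma}

\begin{proof}
For $k=i=0$ use \eqref{site}. For $k=i\ge1$ the second bound is \eqref{norm}. For the first, recall that $W=W_{B_i}$ has no zeros on $\|h\|\le\gamma\rho_i$. Hence $|\partial_u\log W|\le C\rho_i$ on $\|h\|\le\rho_i$. For $\|h\|\ge\rho_i$, Cauchy's inequality on a circle of radius $\rho_0^2/(2\|h\|)$ and \eqref{large} give
\[
|\partial_uW|\,e^{-Q}\le C\|h\|e^{-\|h\|^2/(2i^2)}\le Ci\le C\rho_i .
\]
For $B=B_k$ with $k>i$, differentiating \eqref{rec} gives
\[
\ell_B(u)=\cR_B(\partial_uF_B)(0),\qquad\partial_uW_B=\cR_B(\partial_uF_B)-\ell_B(u)W_B .
\]
Since $\partial_uW_{B_{k-1}}(0)=0$, both bounds follow by iterating Lemma \ref{insertion}.
\end{proof}

We can now solve \eqref{selfT}. All the functions in \eqref{rec} are invariant under cyclic shifts of time. So each $\ell_B$ has the form $h\mapsto\sum_\tau\ell\cdot h_\tau$, and we identify it with the vector $\ell\in(\C^q)^\Lambda$. For such a form $p$,
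\[
K_Bp=\sum_{\alpha\in B}c_\alpha\,p(\bar a_\alpha)\,\bar a_\alpha .
\]
Put $p_B=\sum_{b\subsetneq B}\ell_b$, and let $\cZ_B$ be defined like $\cZ$, with only the sites of $B$ and the modes attached to boxes $b\subset B$. Induction with \eqref{shift} gives
\begin{equation}\label{link}
\cZ_B\Big(h-\sum_{b\subset B}(K_bp_b-z_b)\Big)=\text{const}\cdot e^{(p_B+\ell_B)(h)}\,W_B(h),
\end{equation}
where the constant is nonzero and the sum is over boxes of positive level. Apply this to the largest box $B_{\rm top}$. It shows that $m=\sum_B\ell_B$ solves \eqref{selfT} as soon as $\sum_B(K_Bp_B-z_B)=\overline{\cJ m}$. For this it suffices that
\begin{equation}\label{fix}
z_\alpha=-\sum_{b\supseteq B}\ell_b(\bar a_\alpha)\qquad\text{for all $B$ and all }\alpha\in B .
\end{equation}

The right side is holomorphic for $c\in\cU$ and $\max|z_\alpha|<1$. By Lemma \ref{deriv} each of its components is bounded by $C\eps$. By Cauchy's inequality it is a contraction of $\{\max|z_\alpha|\le\frac12\}$, uniformly in $c$. So \eqref{fix} has a solution holomorphic in $c\in\cU$. This extends the germ $m$ to $\cU$, and Lemma \ref{deriv} with $i=0$ gives $|m_x|\le C$. By \eqref{link}, $\cZ(-\overline{\cJ m})$ has no zeros on the convex set $\cU$. Hence $\varphi$ and $\Gamma$ extend as well.

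Finally we bound $\Gamma^{ab}_{xy}$. Let $u,u'$ be the unit sources with $\partial_u=\partial^a_{x,1}$ and $\partial_{u'}=\partial^b_{y,1}$. By \eqref{link}, $\Gamma^{ab}_{xy}=\partial_u\partial_{u'}W_{B_{\rm top}}(0)$. Let $B_l\subset B_{l+1}\subset\cdots$ be the boxes containing both $x$ and $y$, indexed by their level. For $B=B_k$ put $O_k=\partial_u\partial_{u'}W_B$. Then
\[
O_k=\cR_B(\partial_u\partial_{u'}F_B)-\ell_B(u)\partial_{u'}W_B-\ell_B(u')\partial_uW_B-\ell_B(u)\ell_B(u')W_B .
\]
By Lemma \ref{deriv}, the last three terms have norm $N_B$ at most $C\vartheta^{2k}$.

For $k=l$ the two derivatives act on different children, so $\partial_u\partial_{u'}F_B$ has size $C\vartheta^{2l}$. By \eqref{small} and \eqref{large}, $N_{B_l}(O_l)\le C\vartheta^{2l}$. Now put $n_k=N_{B_k}(O_k-O_k(0)W_{B_k})$. For $k>l$, Lemma \ref{insertion} and $\cR_BF_B=W_B$ give
\[
n_k\le\theta_kn_{k-1}+C\vartheta^{2k},\qquad|O_k(0)-O_{k-1}(0)|\le Cn_{k-1}+C\vartheta^{2k}.
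\]
Hence $\sum_{k\ge l}n_k\le C\vartheta^{2l}$, and
\[
|\Gamma^{ab}_{xy}|\le C\vartheta^{2l}=C2^{-l(d-\eta)}.
\]
Since $|x-y|\le\sqrt d\,2^l$, this completes the proof of Proposition \ref{prop}. \qed

\appendix

\section{Appendix: ordered products}

The following is a discrete form of the estimates for Young integrals \cite{Yo}. We include the standard argument.

\begin{lemma}\label{young}
There is an absolute constant $C$ such that for all matrices $X_1,\dots,X_T$
\[
\Big\|\prod_{\tau=1}^T(1+X_\tau)\Big\|\le C\exp\big(C\|X\|_*^{3/2}\big).
\]
\end{lemma}

\begin{proof}
For an interval $I$ let $\Pi_I$ be the ordered product over $I$, and put $X_I=\sum_{\tau\in I}X_\tau$ and $\omega(I)=\|X|_I\|_*^{3/2}$. The function $\omega$ is superadditive. We show by induction on $|I|$ that
\[
\|\Pi_I-1-X_I\|\le100\,\omega^{4/3}\qquad\text{if }\omega:=\omega(I)\le10^{-3}.
\]
This is trivial for $|I|\le1$. Otherwise let $I'$ be the longest proper initial segment with $\omega(I')\le\omega/2$, let $\tau$ be the next point, and let $I''$ be the rest. Then $\omega(I'')\le\omega/2$. Each of the three factors in $\Pi_I=\Pi_{I'}(1+X_\tau)\Pi_{I''}$ differs from $1$ by at most $2\omega^{2/3}$. Therefore
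\[
\|\Pi_I-1-X_I\|\le200(\omega/2)^{4/3}+12\,\omega^{4/3}+8\,\omega^2\le100\,\omega^{4/3}.
\]
In particular $\|\Pi_I\|\le2$ on such intervals.

Now cut $\{1,\dots,T\}$ from left to right into maximal, possibly empty, intervals with $\omega\le10^{-3}$, separated by single points. By superadditivity there are at most $10^3\|X\|_*^{3/2}$ separating points. Each contributes a factor at most $2\exp(\|X_\tau\|^{3/2})$, and $\sum_\tau\|X_\tau\|^{3/2}\le\|X\|_*^{3/2}$.
\end{proof}

\section{Appendix: the thermodynamic limit}\label{limit}

We prove part (iii) of Theorem \ref{main}. The only property of a van Hove sequence that we use is that $|\Lambda\cap(\Lambda+x)|/|\Lambda|\to1$ for each lattice vector $x$. By \eqref{bounds}, the coefficient of $\beta^n$ in $|\Lambda|^{-1}\log Z$ is bounded by $C\beta_0^{-n}$ for $\|v\|\le1$. It is a polynomial of degree at most $n$ in $v$. So it suffices to show that each coefficient has a limit independent of the sequence.

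Regard $\log Z$, with $m$ determined by \eqref{self}, as a power series in $\beta v$ and in independent couplings $\beta J^{ab}_{xy}$. A monomial in the couplings defines a multigraph. If no coupling joins a set of sites to its complement, then $\log Z$ is the sum of the contributions of the two parts. In that situation its derivative with respect to a coupling between the two parts is minus a truncated correlation, and vanishes. Apart from one-site terms, only connected multigraphs \emph{without bridges} therefore occur. The coefficient of a monomial does not depend on $\Lambda$ as long as $\Lambda$ contains its vertices. It is translation invariant, and takes finitely many values at each order.

We have $\|J_{xy}\|\le Cg(x-y)$ with $g(x)=(1+|x|)^{-d}$. Consider a connected multigraph without bridges and with $E$ edges, so that $E\ge2$. Choose spanning trees $\mathcal T_1,\dots,\mathcal T_E$ such that $\mathcal T_i$ avoids the $i$-th edge. Since $g\le1$ and each edge lies in at most $E-1$ of these trees,
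\[
\prod_eg_e\le\prod_{i=1}^E\Big(\prod_{e\in\mathcal T_i}g_e^{E/(E-1)}\Big)^{1/E}\le\frac1E\sum_{i=1}^E\prod_{e\in\mathcal T_i}g_e^{E/(E-1)} .
\]
The function $g^{E/(E-1)}$ is summable. Hence at each order the sum over translation classes of monomials converges absolutely. The number of translates of a given class inside $\Lambda$, divided by $|\Lambda|$, is at most $1$ and tends to $1$. Dominated convergence concludes the proof. \qed

\end{document}
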